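\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Coron-type solutions by enlarging the hole]{Coron-type solutions for GJMS-type operators: a short proof by enlarging the hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mazumdar's existence theorem for the critical Dirichlet problem associated with a polyharmonic operator on a compact manifold with a small hole. We regard the min-max level as a function of the radius of the hole. The topological assumption prevents this Lipschitz function from being constant. If there were no solution, its derivative would vanish, since a concentrated function can be pushed away from the hole at no first-order cost. The argument needs no bubble decomposition, no information on the solutions of the limiting equations in $\rn$ or in a half-space, and no deformation lemma.
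\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n$, with injectivity radius $\iota_g$, and let $k\geq 1$ be an integer with $2k<n$. Prescribing the $Q$-curvature in the conformal class of $g$ leads to an equation of order $2k$ for the operator of Graham-Jenne-Mason-Sparling \cite{gjms}, with the critical exponent
$$p:=2_k^\sharp=\frac{2n}{n-2k}.$$
Following Mazumdar \cite{maz1}, we consider more generally the operators
\begin{equation}\label{op}
Pu=\Delta_g^ku+\sum_{l=0}^{k-1}(-1)^l\nabla^{j_l\dots j_1}\left((A_l)_{i_1\dots i_l,j_1\dots j_l}\nabla^{i_1\dots i_l}u\right),
\end{equation}
where $\Delta_g=-\hbox{div}_g\nabla$ and each $A_l$ is a smooth field of symmetric bilinear forms on $l$-tensors. The associated bilinear form on the Sobolev space $H_k^2(M)$ is
$$\langle u,v\rangle:=\int_M\Delta_g^{k/2}u\,\Delta_g^{k/2}v\,dv_g+\sum_{l=0}^{k-1}\int_MA_l(\nabla^lu,\nabla^lv)\,dv_g,$$
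with $\Delta_g^{k/2}:=\nabla\Delta_g^{(k-1)/2}$ for odd $k$. We call $P$ coercive when $\Vert u\Vert:=\langle u,u\rangle^{1/2}$ is an equivalent norm on $H_k^2(M)$.

\medskip\noindent Coron \cite{coron} discovered that the critical equation for the Laplacian is solvable in a Euclidean domain with a small hole. This was extended to $k=2$ by Bartsch-Weth-Willem \cite{bww} and to polyharmonic operators by Ge-Wei-Zhou \cite{gwz}. For a recent use of the Bahri-Coron method for the GJMS operator on a closed manifold, see Mazumdar-Ndiaye \cite{mn}. Our purpose is to give a new proof of the following result, which is Theorem 1 of \cite{maz1}.

\begin{theorem}[Mazumdar]\label{main}
Let $P$ be a coercive operator of the form \eqref{op}. Assume that for some $x_0\in M$ the geodesic sphere of center $x_0$ and radius $\iota_g/2$ is not contractible in $M\setminus\{x_0\}$, and write $\Omega_\eps:=M\setminus\overline{B}_{x_0}(\eps)$. Then there is $\eps\in(0,\iota_g/2)$ for which the problem
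\begin{equation}\label{eq}
\left\{\begin{array}{ll}
Pu=|u|^{p-2}u&\hbox{in }\Omega_\eps\\
D^\alpha u=0&\hbox{on }\partial\Omega_\eps\hbox{ for }|\alpha|\leq k-1
\end{array}\right.
\end{equation}
has a solution $u\in C^{2k}(\overline{\Omega}_\eps)$, $u\not\equiv0$. If the Green's kernel of $P$ on $\Omega_\eps$ is positive, $u$ can be taken positive.
\end{theorem}

\noindent The proof in \cite{maz1} follows Coron's scheme, whose main step is the Palais-Smale condition between the first and the second bubbling levels. That step rests on an extension \cite{maz2} of Struwe's decomposition \cite{struwe84}, and on the description in \cite{gwz} of the low-energy solutions in $\rn$ and in a half-space. The proof also uses an asymptotically sharp Sobolev inequality on $M$ and the Euclidean extremals. We use none of these results, and we never prove the Palais-Smale condition.

\medskip\noindent To state what we do prove, let $H_\eps$ be the closure of $C_c^\infty(\Omega_\eps)$ in $H_k^2(M)$, let $\Vert\cdot\Vert_q$ be the $L^q$ norm, and set
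$$J(u):=\frac{\Vert u\Vert^2}{\Vert u\Vert_p^2},\qquad m_\eps:=\inf_{H_\eps\setminus\{0\}}J>0.$$
A weak solution of \eqref{eq} is a function $u\in H_\eps$ with $\langle u,v\rangle=\int_M|u|^{p-2}uv\,dv_g$ for all $v\in H_\eps$. We say that $\eps$ is \emph{good} if \eqref{eq} has a weak solution $u\not\equiv0$ such that
\begin{equation}\label{good}
J(u)<2^{2k/n}m_\eps.
\end{equation}

\begin{theorem}\label{th:good}
Under the assumptions of Theorem \ref{main}, there are arbitrarily small good radii.
\end{theorem}

\noindent Weak solutions are classical (Proposition \ref{prop:reg}), and \eqref{good} forces a constant sign when the Green's kernel is positive (Proposition \ref{prop:pos}). Hence Theorem \ref{th:good} implies both parts of Theorem \ref{main}, with the same radius.

\medskip\noindent The idea is to let the radius vary. Coron's construction gives a min-max level $c(\eps)$, and the topological assumption shows that $c$ is not constant. When there is no solution, the almost critical functions at level $c(\eps)$ concentrate at a single point $a$. We enlarge the hole by a flow whose generator has zero covariant derivative at $a$. To first order this flow is an isometry at $a$, so it does not change the energy of such functions, whatever their profile. This gives $c'(\eps)=0$, a contradiction.

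\medskip\noindent Several ingredients are borrowed. Differentiating a min-max level with respect to a parameter goes back to Struwe's monotonicity trick \cite{struwe88}. The barycenter argument is Coron's, in the form it takes on manifolds in \cite{maz1}. Lemma \ref{lem:conc} uses the reverse H\"older argument of Lions \cite{lions}. The map $T$ below is one step of the classical inverse iteration (see for instance \cite{ercole}). Propositions \ref{prop:pos} and \ref{prop:reg} are known arguments, included for completeness. The contribution of this note is Proposition \ref{prop:push} and its use in place of the Palais-Smale condition, for which we know no earlier source.

\medskip\noindent Section \ref{sec:conc} treats almost critical sequences, and Section \ref{sec:push} constructs the flow. Theorem \ref{th:good} is proved in Section \ref{sec:coron} and positivity in Section \ref{sec:pos}. Section \ref{sec:rem} comments on the radius. Regularity and a comparison with the Euclidean quotient are left to two appendices.

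\section{Minimization and Concentration}\label{sec:conc}

We write $\Nn:=\{u\in H_k^2(M):\Vert u\Vert_p=1\}$, $\Nn_\eps:=\Nn\cap H_\eps$ and $p':=p/(p-1)$. The Euclidean quotient and its infimum are
$$J_0(v):=\frac{\int_{\rn}|\Delta^{k/2}v|^2\,dx}{\left(\int_{\rn}|v|^p\,dx\right)^{2/p}},\qquad S:=\inf_{C_c^\infty(\rn)\setminus\{0\}}J_0>0.$$
By the Riesz theorem there is a bounded linear map $G:L^{p'}\to H_\eps$ such that $\langle Gf,v\rangle=\int_Mfv\,dv_g$ for all $v\in H_\eps$. For $u\in\Nn_\eps$ we define
$$w:=G(|u|^{p-2}u),\qquad Tu:=\frac{w}{\Vert w\Vert^2}.$$
Since $\langle w,u\rangle=1$, the map $T:\Nn_\eps\to H_\eps$ is well defined and continuous. Both $G$ and $T$ depend on $\eps$.

\begin{lemma}\label{lem:desc}
For $u\in\Nn_\eps$ and $\theta\in[0,1]$, the function $u_\theta:=u+\theta(Tu-u)$ is nonzero and
$$J(u_\theta)\leq J(u)-\theta\Vert u-Tu\Vert^2.$$
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:desc}:} We have $\langle w,u\rangle=\langle w,Tu\rangle=1$. So $1=\langle w,u_\theta\rangle\leq\Vert u_\theta\Vert_p$ by H\"older's inequality, and $u-Tu$ is orthogonal to $Tu$. Therefore
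$$J(u_\theta)\leq\Vert u_\theta\Vert^2=\Vert Tu\Vert^2+(1-\theta)^2\Vert u-Tu\Vert^2=J(u)-\theta(2-\theta)\Vert u-Tu\Vert^2,$$
and the lemma follows.\hfill$\Box$

\medskip\noindent We say that a sequence $(u_i)$ in $\Nn$ \emph{concentrates at} $a\in M$ if it is bounded in $H_k^2(M)$ and $\Vert\varphi u_i\Vert\to0$ for every $\varphi\in C^\infty(M)$ with $\varphi(a)=0$. In that case $u_i\to0$ in $H_k^2$ outside every neighborhood of $a$. Consequently $|u_i|^pdv_g\rightharpoonup\delta_a$ and, by Rellich's theorem, $u_i\to0$ in $H_{k-1}^2(M)$.

\begin{lemma}\label{lem:conc}
Assume that $\eps$ is not good. Let $u_i\in\Nn_\eps$ satisfy $J(u_i)\to c<2^{2k/n}m_\eps$ and $\Vert u_i-Tu_i\Vert\to0$. Then a subsequence concentrates at a point of $\overline{\Omega}_\eps$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:conc}:} By definition, $\langle Tu_i,v\rangle=\Vert Tu_i\Vert^2\int_M|u_i|^{p-2}u_iv\,dv_g$ for $v\in H_\eps$. Since $\Vert Tu_i\Vert^2\to c$, we get, uniformly for $v$ bounded in $H_\eps$,
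\begin{equation}\label{ps}
\langle u_i,v\rangle=c\int_M|u_i|^{p-2}u_iv\,dv_g+o(1).
\end{equation}
Along a subsequence, $u_i\to u$ weakly in $H_\eps$, strongly in $H_{k-1}^2(M)$ and almost everywhere, and $|u_i|^pdv_g\rightharpoonup\nu$, a probability measure on $\overline{\Omega}_\eps$. By \eqref{ps}, $c^{1/(p-2)}u$ is a weak solution of \eqref{eq}. If it were nonzero, its quotient would be $c\Vert u\Vert_p^{p-2}\leq c$, and $\eps$ would be good. So $u=0$.

\smallskip\noindent Let $\varphi\in C^\infty(M)$. As $u_i\to0$ in $H_{k-1}^2(M)$, the Leibniz rule shows that $\Vert\varphi u_i\Vert^2$ and $\langle u_i,\varphi^2u_i\rangle$ both equal $\int_M\varphi^2|\Delta_g^{k/2}u_i|^2dv_g+o(1)$. Taking $v=\varphi^2u_i$ in \eqref{ps}, we find
\begin{equation}\label{rh}
m_\eps\left(\int_M|\varphi|^p\,d\nu\right)^{2/p}\leq\lim_{i\to\infty}\Vert\varphi u_i\Vert^2=c\int_M\varphi^2\,d\nu.
\end{equation}
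Let $a$ be in the support of $\nu$, and let $\varphi$ increase to the indicator function of an open ball $B$ centered at $a$. Since $1-2/p=2k/n$, we obtain $\nu(B)\geq(m_\eps/c)^{n/2k}$. Shrinking $B$ gives $\nu(\{a\})\geq(m_\eps/c)^{n/2k}>1/2$. There is only one such point, so $\nu=\delta_a$, and the equality in \eqref{rh} says that $(u_i)$ concentrates at $a$.\hfill$\Box$

\begin{lemma}\label{lem:min}
Assume that $\eps$ is not good. Then every minimizing sequence for $J$ in $\Nn_\eps$ has a subsequence that concentrates at a point of $\overline{\Omega}_\eps$, and $m_\eps\geq S$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:min}:} Lemma \ref{lem:desc} with $\theta=1$ gives $\Vert u_i-Tu_i\Vert^2\leq J(u_i)-m_\eps\to0$, so Lemma \ref{lem:conc} applies. Let $a$ be the concentration point, and let $\chi\in C_c^\infty(B_a(\tau))$ satisfy $\chi(a)=1$. Then $\Vert u_i-\chi u_i\Vert\to0$, and Lemma \ref{lem:comp} yields $m_\eps=\lim J(\chi u_i)\geq(1-C\tau)S$. Now let $\tau\to0$.\hfill$\Box$

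\section{Enlarging the hole}\label{sec:push}

From now on $\rho:=\iota_g/2$ and $r(x):=d_g(x_0,x)$. We identify $B_{x_0}(\iota_g)$ with a Euclidean ball by normal coordinates.

\begin{proposition}\label{prop:push}
Let $0<\eps_2<\eps_1<\rho/4$. There are $C>0$ and continuous maps $R_t:\Nn\to\Nn$, $0\leq t\leq\eps_1$, such that:
\begin{enumerate}
\item[(a)] $R_tu=u$ if $u$ vanishes on $B_{x_0}(\rho/2)$;
\item[(b)] $R_t(\Nn_\eps)\subset\Nn_{\eps+t}$ if $\eps_2\leq\eps\leq\eps+t\leq\eps_1$;
\item[(c)] $J(R_tu)\leq(1+Ct)J(u)$ for all $u\in\Nn$;
\item[(d)] $J(R_{t_i}u_i)\leq J(u_i)+o(t_i)$ if $t_i\downarrow0$ and $(u_i)$ concentrates at a point.
\end{enumerate}
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:push}:}

\smallskip\noindent{\bf Step 1: The vector fields.} We claim that there are vector fields $X_a$, $a\in M$, supported in $B_{x_0}(\rho/2)$ and jointly smooth in $(a,x)$, such that
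\begin{equation}\label{fields}
dr(X_a)\geq\tfrac32\hbox{ on }\{\eps_2\leq r\leq\eps_1\},\qquad(\nabla X_a)(a)=0.
\end{equation}
Take a smooth field $X$ supported in $B_{x_0}(\rho/4)$ and equal to $2\partial_r$ on $\{\eps_2\leq r\leq\eps_1\}$. Take $\chi\in C_c^\infty(B_0(1))$ equal to $1$ near $0$, and $0<s<\rho/4$. For $a\in B_{x_0}(\rho/4)$, let $L_a$ be the matrix of the covariant derivative $(\nabla X)(a)$ in our coordinates, and put
$$X_a(x):=X(x)-\chi\left(\frac{x-a}{s}\right)L_a(x-a).$$
For all other $a$, put $X_a:=X$. This family is smooth because $L_a=0$ off the support of $X$. The subtracted term vanishes at $a$, so its covariant derivative there is its ordinary derivative $L_a$. It is also $O(s)$ uniformly. Hence \eqref{fields} holds once we fix $s$ small enough.

\medskip\noindent{\bf Step 2: Definition of $R_t$.} For $u\in\Nn$, consider the average
$$X_u:=\int_MX_a\,|u(a)|^p\,dv_g(a).$$
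In every $C^j$ norm, these fields are uniformly bounded and depend continuously on $u$. They are supported in $B_{x_0}(\rho/2)$ and satisfy the inequality in \eqref{fields}. Let $\Phi_t$ be the flow of $X_u$, let $g_t:=\Phi_t^*g$, and define $j_t>0$ by $dv_{g_t}=j_t\,dv_g$. We set
$$R_tu:=\left(j_t^{-1/p}u\right)\circ\Phi_t^{-1}.$$
A change of variables gives $\Vert R_tu\Vert_p=1$, and (a) is clear. The linear maps $v\mapsto(j_t^{-1/p}v)\circ\Phi_t^{-1}$ are bounded on $H_k^2(M)$ uniformly in $u$, and their values at a fixed smooth $v$ depend continuously on $u$. By density, $R_t$ is continuous.

\smallskip\noindent If $r(x)>\eps$, the function $\tau\mapsto r(\Phi_\tau(x))-\eps-\tau$ is positive at $0$. By \eqref{fields}, it would have a positive derivative at a first zero in $(0,t]$, so it has no such zero. Thus $\Phi_t(\Omega_\eps)\subset\Omega_{\eps+t}$, which gives (b).

\medskip\noindent{\bf Step 3: The energy.} After pulling back by $\Phi_t$, the number $\Vert R_tu\Vert^2$ is the energy of $j_t^{-1/p}u$ computed with $g_t$ and the tensors $\Phi_t^*A_l$. Expanding it in covariant derivatives for $g$, we get
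$$\Vert R_tu\Vert^2=\sum_{l,m\leq k}\int_MB_t^{lm}(\nabla^lu,\nabla^mu)\,dv_g.$$
The coefficients are smooth in $(t,x)$, and $|B_t^{lm}-B_0^{lm}|\leq Ct$ with $C$ independent of $u$. Derivatives of $j_t$ and differences of connections only multiply derivatives of $u$ of order less than $k$. So the top coefficient is
$$B_t^{kk}(\Xi,\Xi)=j_t^{1-2/p}\,\big|\hbox{tr}_{g_t}^{\lfloor k/2\rfloor}\,\Xi\big|_{g_t}^2,$$
which involves $g_t$ but none of its derivatives. Since $g_t=g+t\mathcal{L}_{X_u}g+O(t^2)$ and $|\mathcal{L}_{X_u}g|\leq2|\nabla X_u|$, we have pointwise
$$|B_t^{kk}-B_0^{kk}|\leq C|g_t-g|\leq Ct\left(|\nabla X_u|+t\right).$$
It follows that
\begin{equation}\label{energy}
J(R_tu)\leq J(u)+Ct\left(\int_M|\nabla X_u|\,|\nabla^ku|^2\,dv_g+\Vert u\Vert_{H_{k-1}^2}\Vert u\Vert+t\Vert u\Vert^2\right),
\end{equation}
and this implies (c).

\smallskip\noindent Suppose now that $(u_i)$ concentrates at $a$. Then $u_i\to0$ in $H_{k-1}^2(M)$, and $X_{u_i}\to X_a$ in $C^1$ because $|u_i|^pdv_g\rightharpoonup\delta_a$. The continuous function $|\nabla X_a|$ vanishes at $a$, while $\nabla^ku_i$ is bounded in $L^2$ and tends to $0$ in $L^2$ outside every neighborhood of $a$. So for $u=u_i$ and $t=t_i$, the parenthesis in \eqref{energy} tends to $0$. This is (d), and Proposition \ref{prop:push} is proved.\hfill$\Box$

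\section{Coron's method with a variable radius}\label{sec:coron}

\noindent{\it Proof of Theorem \ref{th:good}:} Fix $\eps_1\in(0,\rho/4)$ and suppose, for a contradiction, that no $\eps\in(0,\eps_1]$ is good. By Lemma \ref{lem:min}, $m_\eps\geq S$ for all these radii.

\medskip\noindent{\bf Step 1: The barycenter.} Embed $M$ in some $\R^N$, and let $\pi$ be the retraction of an open tubular neighborhood onto $M$. The set $W:=\pi^{-1}(M\setminus\{x_0\})$ is open and contains $M\setminus\{x_0\}$. Define the continuous map
$$\beta:\Nn\to\R^N,\qquad\beta(u):=\int_Mx\,|u(x)|^p\,dv_g(x).$$
We claim that there is $b\in(S,2^{2k/n}S)$ such that
\begin{equation}\label{bary}
\beta(u)\in W\quad\hbox{for all }u\in\Nn_{\eps_1}\hbox{ with }J(u)<b.
\end{equation}
Otherwise there are $u_i\in\Nn_{\eps_1}$ with $\beta(u_i)\notin W$ and $\limsup J(u_i)\leq S\leq m_{\eps_1}$. By Lemma \ref{lem:min}, a subsequence of $\beta(u_i)$ converges to a point of $\overline{\Omega}_{\eps_1}\subset W$. This is impossible, since $W$ is open.

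\medskip\noindent{\bf Step 2: The min-max level.} Let $D:=\overline{B}_{x_0}(\rho)$. A smooth orthonormal frame on this closed ball identifies $T_yM$ with $\rn$ for $y\in D$. As $J_0$ is invariant under dilations, there is $U\in C_c^\infty(B_0(1))$ with $J_0(U)<b$. For $y\in D$, let $\gamma_0(y)\in\Nn$ be the positive multiple of $U(\mu^{-1}\exp_y^{-1}(\cdot))$ with unit $L^p$ norm. It is supported in $B_y(\mu)$. Using Lemma \ref{lem:comp}, we fix $\mu>0$ so small that:
\begin{itemize}
\item $\max_DJ\circ\gamma_0<b$;
\item for $y\in\partial D$, the function $\gamma_0(y)$ vanishes on $B_{x_0}(\rho/2)$, and the segment from $y$ to $\beta(\gamma_0(y))$ lies in $W$.
\end{itemize}
For $0<\eps\leq\eps_1$, define
$$\Pp_\eps:=\{\gamma\in C(D,\Nn_\eps):\gamma=\gamma_0\hbox{ on }\partial D\},\qquad c(\eps):=\inf_{\gamma\in\Pp_\eps}\max_DJ\circ\gamma.$$
The class $\Pp_\eps$ is not empty. Indeed, take a smooth $v\not\equiv0$ supported in $\{\eps_1<r<\rho/2\}$, and send $\lambda y$, for $y\in\partial D$ and $\lambda\in[0,1]$, to the normalization of $(1-\lambda)v+\lambda\gamma_0(y)$. So $c$ is finite, and it is nondecreasing because $\Pp_\eps$ shrinks as $\eps$ grows.

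\medskip\noindent{\bf Step 3: The level is not constant.} We claim that for some $\eps_2\in(0,\eps_1)$,
\begin{equation}\label{jump}
c(\eps_2)<b\leq c(\eps_1).
\end{equation}
If some $\gamma\in\Pp_{\eps_1}$ had $\max J\circ\gamma<b$, then by \eqref{bary} the map $\pi\circ\beta\circ\gamma$ would send $D$ into $M\setminus\{x_0\}$. Projecting the segments of Step 2 by $\pi$ shows that its restriction to $\partial D$ is homotopic to the inclusion in $M\setminus\{x_0\}$. So $\partial D$ would be contractible there, contrary to our assumption. Hence $c(\eps_1)\geq b$.

\smallskip\noindent Next, let $\eta$ be a smooth function equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. The functions $\gamma_0(y)$ are bounded in $C^k(M)$, so
$$\Vert\gamma_0(y)-\eta(r/\eps)\gamma_0(y)\Vert^2\leq C\eps^{n-2k}\quad\hbox{for all }y\in D.$$
For small $\eps$, the normalization of $\eta(r/\eps)\gamma_0$ is therefore an element of $\Pp_\eps$ on which $J<b$. This proves \eqref{jump}.

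\medskip\noindent{\bf Step 4: Choice of the radius.} Let $R_t$ be given by Proposition \ref{prop:push} for $\eps_2$ and $\eps_1$. By (a) and (b), composition with $R_t$ maps $\Pp_\eps$ into $\Pp_{\eps+t}$. By (c),
$$c(\eps)\leq c(\eps+t)\leq(1+Ct)\,c(\eps)\quad\hbox{for }\eps_2\leq\eps\leq\eps+t\leq\eps_1.$$
Thus $c$ is Lipschitz on $[\eps_2,\eps_1]$, and so it is the integral of its derivative. By \eqref{jump}, it increases by $b-c(\eps_2)>0$ over the interval on which $c(\eps_2)<c<b$. We can therefore fix $\eps\in(\eps_2,\eps_1)$ at which $c$ is differentiable and
\begin{equation}\label{choice}
c(\eps_2)<c(\eps)<b,\qquad c'(\eps)>0.
\end{equation}

\medskip\noindent{\bf Step 5: The derivative vanishes.} With the notation of Lemma \ref{lem:desc}, define a continuous map $\Psi:\Nn_\eps\to\Nn_\eps$ by
$$\Psi(u):=\frac{u_{\theta(u)}}{\Vert u_{\theta(u)}\Vert_p},\qquad\theta(u):=\min\left\{1,\big(J(u)-c(\eps_2)\big)^+\right\}.$$
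It fixes $\gamma_0(y)$ for $y\in\partial D$, since $J(\gamma_0(y))\leq c(\eps_2)$ by the definition of $c$.

\smallskip\noindent Take $t_i\downarrow0$ and $\gamma_i\in\Pp_\eps$ with $\max J\circ\gamma_i\leq c(\eps)+t_i^2$. Then $R_{t_i}\circ\Psi\circ\gamma_i\in\Pp_{\eps+t_i}$. So there is $u_i\in\gamma_i(D)$ such that $v_i:=\Psi(u_i)$ satisfies
\begin{equation}\label{lower}
c(\eps+t_i)\leq J(R_{t_i}v_i).
\end{equation}
By \eqref{lower}, Proposition \ref{prop:push}(c) and Lemma \ref{lem:desc},
\begin{equation}\label{chain}
\frac{c(\eps)}{1+Ct_i}\leq J(v_i)\leq J(u_i)-\theta(u_i)\Vert u_i-Tu_i\Vert^2\leq J(u_i)\leq c(\eps)+t_i^2.
\end{equation}
Hence $J(u_i)\to c(\eps)$. By \eqref{choice}, $\theta(u_i)$ then has a positive limit, and \eqref{chain} gives $\Vert u_i-Tu_i\Vert\to0$. Moreover $c(\eps)<b<2^{2k/n}m_\eps$. By Lemma \ref{lem:conc}, a subsequence of $(u_i)$ concentrates at a point. The same is true of $(v_i)$, because $\Vert v_i-u_i\Vert\to0$. Along this subsequence, \eqref{lower}, Proposition \ref{prop:push}(d) and \eqref{chain} give
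$$c(\eps+t_i)\leq J(v_i)+o(t_i)\leq c(\eps)+o(t_i).$$
This contradicts $c'(\eps)>0$, and Theorem \ref{th:good} is proved.\hfill$\Box$

\section{Positive solutions}\label{sec:pos}

Positivity of the Green's kernel on $\Omega_\eps$ means that $G$ is given by integration against a positive function. We use the known principle that a change of sign doubles the energy; compare \cite{gwz}.

\begin{proposition}\label{prop:pos}
Assume that the Green's kernel of $P$ on $\Omega_\eps$ is positive. If $u\not\equiv0$ is a weak solution of \eqref{eq} satisfying \eqref{good}, then $u>0$ or $u<0$ in $\Omega_\eps$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:pos}:} For $f\in L^{p'}$ we have $\Vert Gf\Vert^2=\int_MfGf\,dv_g\leq m_\eps^{-1/2}\Vert f\Vert_{p'}\Vert Gf\Vert$, so that $\int_MfGf\,dv_g\leq m_\eps^{-1}\Vert f\Vert_{p'}^2$. Let $f_\pm:=(u^\pm)^{p-1}$. Then $u=Gf_+-Gf_-$ with $Gf_\pm\geq0$, whence $\pm u\leq Gf_\pm$ and
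$$\Vert u^\pm\Vert_p^p=\int_Mf_\pm\,(\pm u)\,dv_g\leq\int_Mf_\pm Gf_\pm\,dv_g\leq m_\eps^{-1}\Vert u^\pm\Vert_p^{2p-2}.$$
If $u$ changed sign, both $\Vert u^+\Vert_p^p$ and $\Vert u^-\Vert_p^p$ would be at least $m_\eps^{n/2k}$. Then
$$J(u)=\left(\Vert u\Vert_p^p\right)^{2k/n}\geq2^{2k/n}m_\eps,$$
against \eqref{good}. So, replacing $u$ by $-u$ if necessary, $u\geq0$, and then $u=G(u^{p-1})>0$.\hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{main}:} Take a good radius from Theorem \ref{th:good} and a weak solution $u\not\equiv0$ satisfying \eqref{good}. It is a classical solution by Proposition \ref{prop:reg}. If the Green's kernel is positive, then $u$ or $-u$ is a positive solution by Proposition \ref{prop:pos}.\hfill$\Box$

\section{A Remark on the radius}\label{sec:rem}

Theorem \ref{main} asserts the existence of one radius, and our proof provides arbitrarily small ones. The argument of \cite{maz1} can be run for every sufficiently small radius. We make no claim about that further property, since the radius is selected in \eqref{choice}. This selection is what allows us to ignore the limiting equations.

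\section{Appendix: Regularity}

We use the linear theory of Agmon-Douglis-Nirenberg \cite{adn} (see also \cite[Chapter 2]{ggs}) in the following form. For a coercive operator \eqref{op} on the smooth domain $\Omega_\eps$, the solution operator $G$ of the Dirichlet problem is bounded from $L^q(\Omega_\eps)$ to $W^{2k,q}(\Omega_\eps)$ for $p'\leq q<\infty$, and from $C^{0,\alpha}(\overline{\Omega}_\eps)$ to $C^{2k,\alpha}(\overline{\Omega}_\eps)$ for $0<\alpha<1$. The argument below is that of Van der Vorst \cite{vdv}, which is also the one used in \cite{maz1}.

\begin{proposition}\label{prop:reg}
Every weak solution $u$ of \eqref{eq} belongs to $C^{2k}(\overline{\Omega}_\eps)$ and is a classical solution.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:reg}:} For $\Lambda>0$, write $|u|^{p-2}u=Vu+f$ with $V:=|u|^{p-2}\mathbf{1}_{\{|u|>\Lambda\}}$. Then $f$ is bounded, and $\Vert V\Vert_{n/2k}\to0$ as $\Lambda\to\infty$. Given $s\in[p,\infty)$, define $q\geq p'$ by $1/q=1/s+2k/n$. The inequalities of Sobolev and H\"older give
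$$\Vert G(Vv)\Vert_s\leq C_s\Vert Vv\Vert_q\leq C_s\Vert V\Vert_{n/2k}\Vert v\Vert_s.$$
For $\Lambda$ large, $v\mapsto G(Vv)+Gf$ is thus a contraction of both $L^s$ and $L^p$. Its fixed point in $L^s\subset L^p$ must be its fixed point in $L^p$, which is $u$. So $u\in L^s$ for all finite $s$, and then $u=G(|u|^{p-2}u)\in W^{2k,q}(\Omega_\eps)$ for all finite $q$. In particular $|u|^{p-2}u\in C^1(\overline{\Omega}_\eps)$, so that $u\in C^{2k,\alpha}(\overline{\Omega}_\eps)$. The boundary conditions hold because $u\in H_\eps$.\hfill$\Box$

\section{Appendix: Comparison with the Euclidean quotient}

\begin{lemma}\label{lem:comp}
There are $C,\tau_0>0$ with the following property. Let $a\in M$ and $\tau\leq\tau_0$, and let $u\in H_k^2(M)\setminus\{0\}$ be supported in $B_a(\tau)$. Then, in any normal coordinates at $a$, the function $v:=u\circ\exp_a$ satisfies
$$(1-C\tau)J_0(v)\leq J(u)\leq(1+C\tau)J_0(v).$$
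\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:comp}:} On $B_0(\tau)$ we have $g_{ij}=\delta_{ij}+O(\tau)$, and the derivatives of $g$ and of the $A_l$ are bounded, uniformly in $a$. Hence $\Vert u\Vert_p=(1+O(\tau))\Vert v\Vert_p$ and
$$\Vert u\Vert^2=\Vert\Delta^{k/2}v\Vert_2^2+O\left(\tau\Vert D^kv\Vert_2^2+\Vert v\Vert_{H_{k-1}^2}\Vert v\Vert_{H_k^2}\right).$$
Poincar\'e's inequality gives $\Vert v\Vert_{H_{k-1}^2}\leq C\tau\Vert D^kv\Vert_2$, and Plancherel's identity gives $\Vert D^kv\Vert_2=\Vert\Delta^{k/2}v\Vert_2$. So $\Vert u\Vert^2=(1+O(\tau))\Vert\Delta^{k/2}v\Vert_2^2$, which proves the lemma.\hfill$\Box$

\end{document}
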